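\documentclass[onecolumn,10pt]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}
\title{Sharp Asymptotic Bounds for Parent-Identifying Set Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $t$-parent-identifying set system ($t$-IPPS) assigns keys to users so that a pirate decoder built by at most $t$ users always exposes one of them. We study the maximum size $I_t(w,v)$ of such a system with $v$ points and block size $w$, as $v\to\infty$. Put $\ell=\lfloor t^2/4\rfloor+t$ and write $w=k\ell+r$ with $1\le r\le\ell$. Gu, Cheng, Kabatiansky and Miao proved that $I_t(w,v)=\Omega(v^{w/\ell})$. We show that
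\[
I_t(w,v)=(1+o(1))\binom{v}{k+1}\Big/\binom{k\ell+t+1}{k+1}
\]
for all odd $t$ above an absolute constant, all $k\ge2$ and all $r>t$. For large $t$ of either parity, all $k\ge1$ and all $r>t+1$, we determine the leading constant up to a factor $1+16/t^2$. These ranges omit only a fraction $O(1/t)$ of the block sizes. The lower bound does not require $t$ to be large.
\end{abstract}

\section{Introduction}

In broadcast encryption based on threshold secret sharing, each user holds $w$ out of $v$ keys, and any $w$ keys suffice for decryption. Several users may pool their keys to build a pirate decoder. Collins \cite{Collins} introduced the following structure to guarantee that one of them can be traced.

\begin{definition}
Let $\cB$ be a family of $w$-subsets, called \textit{blocks}, of a set of $v$ \textit{points}. It is a \textit{$t$-IPPS$(w,v)$} if, whenever a $w$-set can be covered by at most $t$ blocks, all its covers by at most $t$ blocks have a block in common. The largest possible $|\cB|$ is denoted by $I_t(w,v)$.
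\end{definition}

Throughout, $t\ge2$ and $w$ are fixed, $v\to\infty$, and $\ell=\lfloor t^2/4\rfloor+t$. The known general bounds are
\begin{equation}\label{known}
c\,v^{w/\ell}\le I_t(w,v)\le\binom{v}{\lceil w/\ell\rceil},
\end{equation}
where $c=c(w,t)>0$. The upper bound is due to Gu and Miao \cite{GM}, who conjectured that it has the right order of magnitude. The lower bound was obtained by Gu, Cheng, Kabatiansky and Miao \cite{GCKM} by random choice with expurgation. Shangguan and Tamo \cite{ST} gained a factor $(\log v)^{1/\ell}$ when $\gcd(w,\ell)=1$, and Gu and Satake \cite{GS} proved $I_2(4,v)\ge v^{3/2-o(1)}$. The two sides of \eqref{known} have the same order only when $\ell\mid w$, and even then they leave the leading constant open.

Leading constants are known for several related structures. Frankl and F\"uredi \cite{FF} expressed the constant for cover-free families through the Erd\H{o}s matching problem, by counting the subsets that belong to a single block. Liu, Ma and Shangguan \cite{LMS} did the same for frameproof codes, and Liu, Shangguan and Zhang \cite{LSZ} obtained sharp asymptotic bounds for union-free hypergraphs. We are not aware of such a result for $t$-IPPS with $w>\ell$.

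In this paper we provide one. For an integer $k\ge1$, put
\[
K=k+1,\qquad
w_0=\begin{cases}k\ell+t+1&\text{if $k\ge2$ and $t\ne3$},\\ k\ell+t+2&\text{otherwise},\end{cases}
\qquad w_1=k\ell+2\lceil t/2\rceil .
\]
We prove that, for $w_0\le w\le K\ell$,
\begin{equation}\label{new}
(1-o(1))\frac{\binom vK}{\binom{w_0}K}\le I_t(w,v)\le(1+o(1))\frac{\binom vK}{\binom{w_1}K}.
\end{equation}
The lower bound holds for every $t\ge2$ (Theorem \ref{lower}). The upper bound holds for every $t$ above an absolute constant (Theorem \ref{upper}). When such a $t$ is odd and $k\ge2$, the two bounds coincide.

The rest of the paper has four sections. Section \ref{sec-conf} contains two lemmas on forbidden configurations. The lower bound is derived in Section \ref{sec-lower} and the upper bound in Section \ref{sec-upper}. Section \ref{sec-concl} lists the cases that remain open.

\section{Forbidden configurations}\label{sec-conf}

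\subsection{Sparse configurations}

Following \cite{Barg,GCKM}, a \textit{configuration} is a collection $\{\cF_1,\dots,\cF_m\}$ of families, each with at most $t$ blocks, such that $\bigcap_i\cF_i=\emptyset$. It is \textit{minimal} if no proper subcollection is a configuration. A point is \textit{ambiguous} if every $\cF_i$ covers it. Thus a set system is a $t$-IPPS$(w,v)$ exactly when each minimal configuration has fewer than $w$ ambiguous points. A minimal configuration involves at most $\ell+1$ blocks \cite{Barg}; see also \cite[Lemma 1]{GCKM}.

Call a family of blocks \textit{sparse} if each subfamily $\cU$ with $2\le|\cU|\le\ell+1$ satisfies
\begin{equation}\label{sparse}
\sum_{B\in\cU}|B|-\Big|\bigcup_{B\in\cU}B\Big|\le K(|\cU|-1)-1 .
\end{equation}
In particular, two blocks of a sparse family share at most $k$ points. The arguments in \cite{GCKM,ST} use only that an ambiguous point lies in two blocks. Some ambiguous points must lie in many blocks, and the next lemma exploits this.

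\begin{lemma}\label{lp}
A minimal configuration in a sparse family has fewer than $w_0$ ambiguous points.
\end{lemma}

\begin{IEEEproof}
Let $W$ be the set of ambiguous points of $\{\cF_1,\dots,\cF_m\}$. We may assume $W\ne\emptyset$, so $m\ge2$. By minimality, for each $i$ some block $B_i$ belongs to every $\cF_j$ except $\cF_i$. Let $\cY$ consist of the other blocks of the configuration. For $Y\in\cY$, the set $J(Y)=\{i:Y\in\cF_i\}$ is a nonempty proper subset of $[m]$. Put $a=m-1$ and $s=t-a$. Each $i$ lies in $J(Y)$ for at most $s$ blocks $Y$.

Let $\cJ$ consist of the sets $J(Y)$ and all singletons of $[m]$. Choose $\omega_1,\dots,\omega_m\ge0$ with minimum sum subject to
\[
\sum_{i\notin J}\omega_i\ge1\qquad\text{for all }J\in\cJ,
\]
and write this sum as $1+\gamma$. By optimality, $\omega_i\le1$. The singleton constraints say that $\omega_i\le\gamma$, so $a\gamma\ge1$. Linear programming duality gives numbers $y_J\ge0$, $J\in\cJ$, with sum $1+\gamma$ and with $\sum_{J\not\ni i}y_J\le1$ for every $i$. Hence $y_J\le1$ and $\sum_{J\ni i}y_J\ge\gamma$.

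Call $Y\in\cY$ \textit{minor of type $i$} if $J(Y)=\{i\}$, and give it weight $\omega_i$. All other blocks of the configuration are \textit{major} and have weight $1$. The \textit{charge} of a point is the sum of the weights of the blocks through it, minus the largest of these weights. Apply \eqref{sparse} to the blocks of weight greater than $\lambda$ and integrate over $0<\lambda<1$. This shows that the total charge is at most $K(\rho-1)-1$, where $\rho$ is the total weight. In addition, for each minor $Y$ of type $i$, we add $1-\omega_i$ to the charge of each of the at most $k$ points of $Y\cap B_i$.

Every $x\in W$ now has charge at least $1$:
\begin{itemize}
\item This is clear if $x$ lies in two major blocks.
\item If its only major block is $B_i$, then $x$ lies in a minor block of type $i$ and receives at least $\omega_i+(1-\omega_i)$.
\item If its only major block is $Y\in\cY$, then $x$ lies in a minor block of each type $i\notin J(Y)$, and the constraint for $J(Y)$ applies.
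\item Otherwise $x$ lies in minor blocks of all types, and a singleton constraint applies.
\end{itemize}
Put $\pi(J)=\sum_{i\in J}(k+\omega_i)$ and $\Pi=\pi([m])=km+1+\gamma$. Each $Y\in\cY$ contributes $\min\{K,\pi(J(Y))\}$ to our bound on the total charge. Therefore
\begin{equation}\label{charge}
|W|\le Ka-1+s\Pi-\sum_{Y\in\cY}\max\{0,\pi(J(Y))-K\}.
\end{equation}
Since $\pi(J)\le K$ for singletons, the last sum is at least
\[
\sum_{J\in\cJ}y_J(\pi(J)-K)\ge\gamma\Pi-K(1+\gamma).
\]
Let $d=s-a$ and $D=\lfloor d^2/4\rfloor$, so that $as+t=\ell-D$. Rearranging gives
\[
|W|\le k\ell+t+\xi,\qquad\text{where }\xi=\gamma(s-\gamma)-k(D+a\gamma-1).
\]
As $D+a\gamma-1\ge0$, we always have $\xi\le1+\gamma(d-\gamma)-D\le5/4$. This proves the lemma when $k=1$ or $t=3$.

Now let $k\ge2$ and $t\ne3$. Then $\xi\le2-2D+\gamma(d-a-\gamma)$. If $d\le0$, then $\xi<2-a\gamma\le1$. If $d\ge2$, then $\xi\le2-2D+(d-1)^2/4<1$. It remains to treat $d=1$, where $a\ge2$. If some $J\in\cJ$ has at least two elements, its constraint gives $(a-1)\gamma\ge1$, and again $\xi<1$. Otherwise $\gamma=1/a$, and \eqref{charge} gives $|W|\le Ka-1+s\Pi=k\ell+t+1/a$. In each case $|W|\le k\ell+t$.
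\end{IEEEproof}

\subsection{Clusters}

For the upper bound we must find configurations with many ambiguous points. Their shape comes from the argument of Gu and Miao \cite{GM}. From now on,
\[
m=\lfloor t/2\rfloor+1,\qquad s=\lceil t/2\rceil .
\]
Thus $s\le m\le s+1$, $m+s=t+1$, $\ell=ms+m-1$ and $w_1=k\ell+2s$.

\begin{definition}
A \textit{cluster} in $\cB$ consists of distinct blocks $B_1,\dots,B_j$, $1\le j\le m$, called \textit{centres}, and families $\cY_i\subseteq\cB\setminus\{B_i\}$ with $|\cY_i|\le s$, whose members are the \textit{leaves} of $B_i$. We put $\cY_i=\emptyset$ for $j<i\le m$ and require $\bigcap_{i=1}^m\cY_i=\emptyset$. A point is \textit{captured} if it lies in two centres, or in a centre and one of its leaves, or in a member of each of $\cY_1,\dots,\cY_m$. The \textit{surplus} of the cluster is the number of captured points minus $k(j-1+\sum_i|\cY_i|)$.
\end{definition}

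\begin{lemma}\label{surplus}
Let $\cB$ be a $t$-IPPS$(K\ell,v)$ in which each $k$-subset of a block lies in more than $\ell+1$ blocks. Then every cluster has surplus less than $\ell$. In particular, two blocks share fewer than $k+\ell$ points.
\end{lemma}

\begin{IEEEproof}
We enlarge the cluster until it has $m$ centres with $s$ leaves each, always using blocks not used before. A new centre is chosen through $k$ uncaptured points of $B_1$, and a new leaf of $B_i$ through $k$ uncaptured points of $B_i$. If fewer than $k$ such points are left, we take all of them. If the original surplus is at least $\ell$, then in the end either a whole centre is captured or at least $k\ell+\ell$ points are captured. In both cases there are at least $K\ell$ captured points.

The families $\cF_i=\{B_h:h\ne i\}\cup\cY_i$ form a configuration for which all captured points are ambiguous, a contradiction. For the last assertion, take one centre with one leaf.
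\end{IEEEproof}

\section{A lower bound for $t$-IPPS}\label{sec-lower}

\subsection{Construction}

We use the approximate Steiner systems of large girth of Glock, Joos, Kim, K\"uhn and Lichev, which were found independently by Delcourt and Postle \cite{DP}.

\begin{lemma}[{\cite[Theorem 1.1]{GJKKL}}]\label{girth}
Fix integers $b>K\ge2$ and $N$. There is a family of $(1-o(1))\binom vK/\binom bK$ subsets of size $b$ of a $v$-set in which any $j$ members, $2\le j\le N$, span more than $(b-K)j+K$ points.
\end{lemma}

\begin{theorem}\label{lower}
For all $t\ge2$, $k\ge1$ and $w\ge w_0$,
\[
I_t(w,v)\ge(1-o(1))\binom{v}{K}\Big/\binom{w_0}{K}.
\]
\end{theorem}

\begin{IEEEproof}
Lemma \ref{girth} with $b=w_0$ and $N=\ell+1$ gives a sparse family, which is a $t$-IPPS$(w_0,v)$ by Lemma \ref{lp}. Adding the same new point to all blocks adds at most one ambiguous point to each configuration. Hence
\begin{equation}\label{mono}
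I_t(w+1,v+1)\ge I_t(w,v)
\end{equation}
for all $w$ and $v$. Applying this $w-w_0$ times proves the theorem.
\end{IEEEproof}

\subsection{Remark}

We have $w_0\le K\ell$ unless $(t,k)=(2,1)$. For $w_0\le w<K\ell$, Theorem \ref{lower} improves the lower bounds of \cite{GCKM,ST} by a power of $v$. For example, it replaces the exponent $28/11$ for $I_5(28,v)$ by $3$. For $w=K\ell$ it gives an explicit constant in \eqref{known}. In that case the bound is $\binom{w}{K}/\binom{w_0}{K}$ times the size of a Steiner system $S(K,w,v)$, and this factor tends to $(1+1/k)^{k+1}>e$ as $t\to\infty$.

\section{An upper bound for $t$-IPPS}\label{sec-upper}

This section shows that the above construction is asymptotically optimal, or nearly so.

\begin{theorem}\label{upper}
There is an absolute constant $t_0$ such that, for all $t\ge t_0$, $k\ge1$ and $w\le K\ell$,
\[
I_t(w,v)\le(1+o(1))\binom{v}{K}\Big/\binom{w_1}{K}.
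\]
\end{theorem}

Note that $0\le w_0-w_1\le2$, and that
\begin{equation}\label{ratio}
\binom{x+1}{K}\Big/\binom xK=1+\frac{K}{x-k}\le1+\frac2\ell\qquad\text{for all integers }x>k\ell .
\end{equation}
Theorems \ref{lower} and \ref{upper} therefore give the following.

\begin{coro}
Let $t\ge t_0$, $k\ge1$ and $w_0\le w\le(k+1)\ell$. The constants in \eqref{new} differ by a factor of at most $(1+2/\ell)^2\le1+16/t^2$. If $t$ is odd and $k\ge2$, then
\[
\lim_{v\to\infty}\frac{I_t(w,v)}{\binom v{k+1}}=\binom{k\ell+t+1}{k+1}^{-1}.
\]
\end{coro}

The proof of Theorem \ref{upper} has two parts. First we distribute $K$-sets among the blocks so that almost every block owns nearly $\binom{w_1}{K}$ of them or more. If there are too many blocks, then some own fewer than $\binom{w_1}K$ sets, while comparatively few $K$-sets have no owner. We then grow a cluster of surplus $\ell$ from two such deficient blocks.

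By \eqref{mono} we may take $w=K\ell$. Suppose that the theorem fails. Then, for some $\epsilon>0$ and infinitely many $v$, there is a $t$-IPPS$(w,v)$ $\cB$ with
\begin{equation}\label{toomany}
|\cB|\ge(1+2\epsilon)\binom vK\Big/\binom{w_1}K .
\end{equation}
We may assume that Lemma \ref{surplus} applies to $\cB$, since repeatedly deleting the blocks through a $k$-set that lies in at most $\ell+1$ blocks removes only $O(v^k)$ blocks.

We pass to subsequences of $v$ freely. A subfamily of $\cB$ is \textit{dense} if it has $\Omega(v^K)$ blocks along some subsequence. The assumption $t\ge t_0$ is used only to make $m$ and $\ell/m$ larger than absolute constants. These constants do not depend on $k$, because $k\ge K/2$.

\subsection{Homogeneous families}

In a $w$-partite family, let $B[A]$ be the set of points of $B$ in the parts indexed by $A\subseteq[w]$. The next lemma is a variant of F\"uredi's delta-system lemma \cite{Furedi}. Property (H2) is special to dense families.

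\begin{lemma}\label{homog}
Every dense family has a dense $w$-partite subfamily $\cD$ with the following properties. Let $\cl(A)$ be the set of $p\in[w]$ such that, for every $v$ in the subsequence, any two blocks of $\cD$ that agree on $A$ also agree on $p$. Call a $K$-set $S\subseteq[w]$ a \textit{base} if $\cl(S)=[w]$.
\begin{itemize}
\item[(H1)] For all $B\in\cD$, $A\subseteq[w]$ and sets $V$ of at most $(\ell+1)w$ points, some $B'\in\cD$ agrees with $B$ on $\cl(A)$ and has all its other points outside $V$.
\item[(H2)] If $b,b'\notin A$ are distinct and $A\cup\{b,b'\}$ lies in a base, then $\cl(A\cup\{b\})\cap\cl(A\cup\{b'\})=\cl(A)$.
\end{itemize}
Moreover, every dense subfamily of $\cD$ contains a dense family with these properties and the same operator $\cl$.
\end{lemma}

\begin{IEEEproof}
A random partition of the points gives a dense $w$-partite subfamily. The sets $\cl(A)$ can only grow when we pass to a subfamily or a subsequence. So we can choose $\cD$ such that no dense subfamily has a larger closure of any set. This property is inherited by dense subfamilies, so it will also give the last assertion.

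An \textit{$A$-class} consists of all remaining blocks with a given value of $B[A]$. As long as (H1) fails for some $B$, $A$ and $V$, delete the $A$-class of $B$. In each deleted class, a fraction at least $1/((\ell+1)w)$ of the blocks agree on some $p\notin\cl(A)$. If the deleted blocks formed a dense family, then for one pair $(A,p)$ these subclasses would form a dense family in which $A$ determines $p$. This is impossible, so only $o(v^K)$ blocks are deleted, and (H1) holds for the rest.

For (H2), let $p$ belong to both closures on the left. Let $n_{\alpha\beta}$ count the blocks with $B[A]=\alpha$ and $B[p]=\beta$, and put $n_\alpha=\sum_\beta n_{\alpha\beta}$. Suppose that these $n_{\alpha\beta}$ blocks use $x_{\alpha\beta}$ points of part $b$ and $y_{\alpha\beta}$ points of part $b'$. Then $\sum_\beta x_{\alpha\beta}\le v$ and $\sum_\beta y_{\alpha\beta}\le v$. A base determines the block, so $n_{\alpha\beta}\le x_{\alpha\beta}y_{\alpha\beta}v^{K-|A|-2}$. The Cauchy--Schwarz inequality gives $\sum_\beta\sqrt{n_{\alpha\beta}}\le v^{(K-|A|)/2}$, and hence
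\[
\sum_\alpha\max_\beta n_{\alpha\beta}\ge\sum_\alpha\frac{n_\alpha^2}{v^{K-|A|}}\ge\frac{|\cD|^2}{v^K}.
\]
Keeping the most frequent $\beta$ for each $\alpha$ thus gives a dense family in which $A$ determines $p$. Therefore $p\in\cl(A)$.
\end{IEEEproof}

We call such a family \textit{homogeneous} and put $Z=\cl(\emptyset)$. If $|A|\le k$, then $\cl(A)\ne[w]$, because $|\cD|>v^k$. Whenever $\cl(A)\ne[w]$, property (H1) supplies a block through $B[\cl(A)]$ that differs from any $\ell+1$ given blocks.

\begin{lemma}\label{links}
Let $\cD$ be homogeneous, and let $E\subseteq[w]\setminus Z$ with $|E|\le3mK$. Then there are $s$ disjoint bases outside $E\cup Z$, and there is a $k$-set $A\subseteq[w]\setminus Z$ with $\cl(A)\cap E=\emptyset$.
\end{lemma}

\begin{IEEEproof}
Suppose first that outside every closure $\cl(A)\ne[w]$ there are $s+1$ disjoint $K$-sets that are not bases. Start with $B_1\in\cD$ and $A_0=\emptyset$. Given $B_i$, take $s+1$ such sets outside $\cl(A_{i-1})$. For $s$ of them, choose leaves through the corresponding subsets of $B_i$. Call the last set $A_i$. If $i<m$, let $B_{i+1}$ agree with $B_i$ on $\cl(A_i)$ and have its other points outside all blocks chosen so far. Each leaf of $B_2$ contains a point outside the leaves of $B_1$, so this is a cluster. It captures $ms+m-1=\ell$ disjoint $K$-sets, contrary to Lemma \ref{surplus}.

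Hence we can remove from $[w]$ a proper closure and at most $s$ sets of size $K$ so that every remaining $K$-set is a base. By Lemma \ref{surplus}, the closure has fewer than $k+\ell$ elements. After removing $E$ as well, we are left with a set $Q$ disjoint from $E\cup Z$, where
\[
|Q|\ge k\ell-k-sK-3mK>4mK .
\]
The first assertion follows. For the second, we build $A\subseteq Q$ one element at a time. Suppose that $|A|<k$ and $\cl(A)\cap E=\emptyset$. By (H2), each $p\in E$ belongs to $\cl(A\cup\{b\})$ for at most one $b\in Q\setminus A$. So some $b$ can be added.
\end{IEEEproof}

We use this lemma as follows. Given $E\subseteq[w]\setminus Z$ with $|E|\le2mK$, put $A_m=\emptyset$ and choose $k$-sets $A_{m-1},\dots,A_1$ outside $Z$, in this order, with $\cl(A_i)\cap(E\cup A_{i+1})=\emptyset$. Starting from any $C_1\in\cD$, property (H1) lets us choose $C_2,C_3,\dots\in\cD$ in turn so that $C_{i+1}\supseteq C_i[A_i]$, while $C_{i+1}[E\cup A_{i+1}]$ avoids all centres and leaves chosen before. We call this an \textit{$E$-chain}. All the sets $C_i[E]$ and $C_i[A_i]$ are pairwise disjoint.

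\subsection{Kernels and owned sets}

\begin{lemma}\label{kernel}
All but $o(v^K)$ blocks $B$ have a subset $Z_B$, the \textit{kernel}, with the following properties, where $B^\circ=B\setminus Z_B$ and $r_B=|B^\circ|-k\ell=\ell-|Z_B|$.
\begin{itemize}
\item[(K1)] For every $k$-set $T\subseteq B$, the set $T\cup Z_B$ lies in another block of $\cB$.
\item[(K2)] Let $0\le c\le s$ and $0\le g\le s+1$. If at most $c$ other blocks of $\cB$ cover at least $ck+g$ points of $B^\circ$, then $r_B>mg+s-c$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
Otherwise, take a homogeneous family $\cD$ of blocks without a kernel. The set $B[Z]$ satisfies (K1), so it violates (K2). After passing to a subfamily, we may assume that $c$ and $g$ are the same for all blocks, and that the $ck+g$ covered points are $B[E]$ for a fixed $E\subseteq[w]\setminus Z$.

By Lemma \ref{links}, choose disjoint bases $S_1,\dots,S_{s-c}$ outside $E\cup Z$, and $k$-sets $T_j\subset S_j$. Fix $\delta>0$ with $|\cD|\ge2s\delta v^K$. For each $j$, at most $\delta v^K$ blocks lie in $T_j$-classes of size less than $\delta v$. The blocks in one $T_j$-class have different points in the part $S_j\setminus T_j$. So, for at least half of the blocks $B\in\cD$, there are at least $(\delta v-1)^{s-c}$ tuples $(z_1,\dots,z_{s-c})$ of distinct points outside $B$ such that each $B[T_j]\cup\{z_j\}$ lies in a block. By averaging, one tuple works for a dense subfamily. We may take this subfamily homogeneous with the same operator $\cl$.

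Put $E'=E\cup\bigcup_jT_j$, so that $|E'|=sk+g\le2mK$. For each block $B$ of the subfamily, at most $s$ other blocks, each meeting $B[E']$, cover $B[E']$ and all the $z_j$. Take an $E'$-chain of $m$ centres with these leaves. No leaf of the second centre is a leaf of the first, so we have a cluster. It captures the $|Z|$ common points, the sets $C_i[E']$ and $C_i[A_i]$, and the points $z_j$. Its surplus is at least $|Z|+mg+s-c$. This is at least $\ell$ because (K2) fails, contrary to Lemma \ref{surplus}.
\end{IEEEproof}

We record three consequences of (K2). They follow from $c=g=0$, from $m(s+1)>\ell$, and from $(c,g)=(1,2)$, respectively.
\begin{itemize}
\item[(K3)] $r_B>s$.
\item[(K4)] Any $c\le s$ other blocks cover at most $ck+s$ points of $B^\circ$.
\item[(K5)] If $r_B\le2s$, then every other block meets $B^\circ$ in at most $K$ points.
\end{itemize}
A $K$-set is \textit{shared} if it lies in at least two blocks of $\cB$.

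\begin{lemma}\label{own}
There are a family $\cB'\subseteq\cB$ of blocks with kernels, with $|\cB\setminus\cB'|=o(v^K)$, and pairwise disjoint families $\cO_B\subseteq\binom{B^\circ}K$ for $B\in\cB'$, with the following properties. Let $\cN_B=\binom{B^\circ}K\setminus\cO_B$, and let $\nu_B$ be the largest number of disjoint members of $\cN_B$.
\begin{itemize}
\item[(O1)] $\nu_B\le8m$. If $\nu_B=1$, then $r_B\ge2s$. If $\nu_B\ge2$, then $r_B-\nu_B\ge2s$.
\item[(O2)] If $V\subseteq B^\circ$ contains a member of $\cN_B$ and $|V|\ge|B^\circ|/2$, then $V$ contains a shared $K$-set.
\item[(O3)] Each $k$-set lies in no member of $\cO_B$ or in more than $\ell/4$ members.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
For a block $B$ with a kernel, call $S$ \textit{rich in $B$} if it is one of $5m$ disjoint shared $K$-subsets of $B^\circ$. In that case
\begin{equation}\label{rich}
C\cap B^\circ=S\qquad\text{for every block $C\ne B$ containing $S$}.
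\end{equation}
Indeed, if $C$ contained a further point of $B^\circ$, then $C$ and $s-1$ more blocks would cover $sK+1$ points of $B^\circ$, contrary to (K4).

We claim that only $o(v^K)$ blocks $B$ contain $3m$ disjoint sets each of which is rich both in $B$ and in another block. Suppose not, and take a homogeneous family $\cD$ of such blocks in which these sets always occupy the same parts. By (H1) and (K4), $|B[Z]\cap B^\circ|\le s$. So we may assume that $s+m-1$ fixed ones among these sets avoid $B[Z]$. Let their union be $B[E]$.

Take $B_1\in\cD$. Cover $s$ of its chosen sets by leaves, forming $\cY_1$, and call the others $S_2,\dots,S_m$. Let $B_i\ne B_1$ be a block in which $S_i$ is rich. By \eqref{rich}, $B_i\cap B_1^\circ=B_1\cap B_i^\circ=S_i$. In particular, the $B_i$ are distinct and are not in $\cY_1$.

Let $U_j$ be the set of points outside $B_1$ that lie in at least two of $B_2,\dots,B_j$. Take the least $j$ with $|U_j|\ge m$, or $j=m$ if there is none. Choose $U'$ with $U_{j-1}\subseteq U'\subseteq U_j$ and $|U'|=\min\{m,|U_j|\}$. Each point of $U_j\setminus U'$ lies in exactly two of $B_2,\dots,B_j$.

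For $2\le i\le j$, the block $B_i$ has $5m-1$ disjoint rich sets that miss $B_1$. At most $m$ of them meet $U'$. By \eqref{rich}, at most $s$ of them lie in a member of $\cY_1$. At least $2s$ remain, so we can choose $s$ of these that together contain at most half of $B_i\cap(U_j\setminus U')$. Cover them by leaves of $B_i$, which are then not in $\cY_1$. The sets covered by leaves, the sets $S_2,\dots,S_j$ and the set $U_j$ together have at least
\[
K(js+j-1)-|U_j\setminus U'|+|U_j|=K(js+j-1)+|U'|
\]
points, all captured. Those in $B_1$ lie in $B_1[E]$. Now add $m-j$ centres along an $E$-chain starting at $B_1$, each with $s$ leaves that cover $s$ of its chosen sets. The resulting cluster has surplus at least $ms+j-1+|U'|$. This is at least $\ell$, since $j=m$ or $|U'|=m$. The contradiction proves the claim.

Let $\cB'$ consist of the blocks with kernels that are not exceptional in the claim. Initially, let $\cO_B$ consist of the $K$-subsets of $B^\circ$ that are not shared, and those that are rich in $B$ and in no other block. These families are disjoint. All members of $\cN_B$ are shared, and $\nu_B\le5m+3m$. If $1\le\nu_B\le s$, then (K2) with $c=g=\nu_B$ gives $r_B\ge(m-1)\nu_B+s+1$. If $\nu_B>s$, then (K2) gives $r_B>ms$. So (O1) and (O2) hold.

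As long as some $k$-set $T$ lies in between $1$ and $\ell/4$ members of $\cO_B$, move these members to $\cN_B$. If $T\subseteq V\subseteq B^\circ$ and $|V|\ge|B^\circ|/2$, then $|V|>k+\ell/4$, so $V$ contained a member of $\cN_B$ before the move. Hence (O2) is preserved. The number $\nu_B$ does not grow either. Indeed, among $\nu_B+1$ disjoint members exactly one would be new, and we could replace it by an old one by taking for $V$ the complement of the others. When the process stops, (O3) holds.
\end{IEEEproof}

We say that $B$ \textit{owns} the members of $\cO_B$. Let $\mu$ be the fraction of all $K$-sets of points that have no owner.

\subsection{Frames}

Put $L=\lfloor\ell/4\rfloor$. A \textit{frame} is a block $B\in\cB'$ together with a sequence of $2LK$ distinct points of $B^\circ$. We cut the sequence into consecutive $K$-sets $S_1,\dots,S_{2L}$ and write $S_i=T_i\cup\{a_i\}$, where $a_i$ is the last point of $S_i$. The first $LK$ points form the \textit{front} of the frame.

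Give the frames of $B$ equal masses with total $\binom{|B^\circ|}K/\binom vK$. A $K$-set has at most one owner. Hence, for every index $i$, $k$-set $T$ and point $z$,
\begin{equation}\label{mass}
\text{the frames with $S_i\in\cO_B$, $T_i=T$ and $a_i=z$ have total mass at most }\frac1{(v-k)\binom vk}.
\end{equation}

A frame is \textit{special} if $r_B<2s$, or if $r_B=2s$ and one of $S_{L+1},\dots,S_{2L}$ lies in $\cN_B$. It is \textit{very special} if $r_B\le2s-3$. Both notions are invariant under permutations of the front. By (O1), every $K$-subset of the front of a special frame lies in $\cO_B$.

To show that there are many special frames, we need a theorem of Frankl.

\begin{lemma}[\cite{Frankl}]\label{emc}
If a family of $K$-subsets of an $x$-set has no $\nu+1$ disjoint members and $x\ge(2\nu+1)K-\nu$, then it has at most $\binom xK-\binom{x-\nu}K$ members.
\end{lemma}

\begin{lemma}\label{cases}
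In at least one of the following cases, the mass $\sigma$ of $\Sigma$ satisfies $\eta\sigma\ge\mu+\epsilon$.

\textit{Case 1.} $\Sigma$ is the set of very special frames, and $\eta=6/m$.

\textit{Case 2.} $\Sigma$ is the set of special frames, and $\eta=12/\ell$.
\end{lemma}

\begin{IEEEproof}
Put $\Delta_B=\big(\binom{w_1}K-|\cO_B|\big)/\binom vK$. By \eqref{toomany}, $\sum_{B\in\cB'}\Delta_B\ge\mu+\epsilon$.

If $r_B>2s$, then (O1) and Lemma \ref{emc} give $|\cO_B|\ge\binom{|B^\circ|-\nu_B}K\ge\binom{w_1}K$, so $\Delta_B\le0$. If $r_B=2s$, then $\nu_B\le1$, so the special frames of $B$ have mass exactly $L|\cN_B|/\binom vK=L\Delta_B$. Finally, let $r_B=2s-j$ with $j\ge1$. Then $j<s$ by (K3), and $\cN_B=\emptyset$ by (O1). By \eqref{ratio}, $\Delta_B$ is at most $(1+2/\ell)^j-1\le3j/\ell$ times the mass of the frames of $B$.

We have $1/L\le6/\ell$ and $3s/\ell\le3/m$. Hence $\mu+\epsilon\le(3/m)\sigma_1+(6/\ell)\sigma_2$, where $\sigma_1$ and $\sigma_2$ are the masses in the two cases. One of the two terms is at least $(\mu+\epsilon)/2$.
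\end{IEEEproof}

Fix such a case, and put $\theta=50\eta<1$ and $n=\lfloor L/2\rfloor$. A $k$-set $T$ is \textit{poor} if $T\cup\{z\}$ has no owner for more than $\theta(v-k)$ points $z\notin T$. The fraction of poor $k$-sets is at most $\mu/\theta\le\sigma/50$.

A \textit{list} of a block $C\in\cB'$ is a family of $n$ disjoint $k$-subsets of $C^\circ$, none of them poor. A $K$-set is \textit{usable} if it has an owner with a list disjoint from it.

\begin{lemma}\label{start}
There are two frames in $\Sigma$, with blocks $B$ and $B'$, and a set $I\subseteq\{2,\dots,L\}$ of size $2m$ with the following properties. Primes refer to the second frame.
\begin{itemize}
\item[(a)] $T_1=T_1'$. For each $i\in I$, we have $a_i'\notin B$ and $T_i\cap B'=\emptyset$.
\item[(b)] $B$ has a list among $T_2,\dots,T_L$, and $B'$ has a list among $T_2',\dots,T_L'$.
\item[(c)] The sets $T_i\cup\{a_i'\}$, $i\in I$, are usable and have distinct owners $C_i$.
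\end{itemize}
\end{lemma}

\begin{IEEEproof}
Let $\phi$ be the fraction of $K$-sets that are owned but not usable. The frames in which $S_1\in\cO_B$ is not usable have mass $\phi$. Each of them has at least $2L-n-8m\ge L$ indices $i$ for which $S_i\in\cO_B$ and $T_i$ is poor. By \eqref{mass}, $L\phi\le2L\sigma/50$. So the fraction of unusable $K$-sets is at most $\mu+\phi\le3\sigma/50$.

Choose the first frame from $\Sigma$ with probability proportional to mass. Choose the second in the same way among the frames of $\Sigma$ with $T_1'=T_1$. The two frames have the same distribution. Put
\[
P(T)=\Pr[T_1=T],\qquad \beta=\frac{1}{\sigma(v-k)\binom vk}.
\]
Let $2\le i\le L$. By \eqref{mass} and the invariance under permutations of the front,
\[
\Pr[T_i=T]=P(T)\le(v-k)\beta,\qquad\Pr[T_1=T,\ a_i=z]\le\beta .
\]
So each of $T_i$ and $T_i'$ is poor with probability at most $1/50$. Given the first frame, $a_i'$ takes any particular value with probability at most $\beta/P(T_1)$. The expectation of this bound is at most $\beta\binom vk$, which is $o(1)$ because $\sigma\ge\epsilon$. Hence, with probability $1-o(1)$, none of $a_2',\dots,a_L'$ lies in $B$.

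Call $i$ \textit{eligible} if $P(T_i)\le P(T_1)$. For all $T$ and $z$,
\[
\Pr[i\text{ is eligible},\ T_i=T,\ a_i'=z]\le\beta .
\]
Thus the probability that $i$ is eligible and $T_i\cup\{a_i'\}$ is an unusable $K$-set is at most $3/50$. By Markov's inequality, with probability at least $1-4(1+1+3)/50=3/5$, there are at most $L/4$ poor sets $T_i$, at most $L/4$ poor sets $T_i'$, and at most $L/4$ eligible indices with an unusable $K$-set. By symmetry, with probability at least $1/2$ there are at least $(L-1)/2$ eligible indices.

Fix an outcome in which all these events occur. Then (b) holds, and $T_i\cup\{a_i'\}$ is usable for at least $L/4-1$ indices. The owners of these sets, and also $B'$, differ from $B$. By (K5), $B'$ meets at most one of $T_2,\dots,T_L$, and each owner contains at most two of them. We can therefore choose $I$ as required.
\end{IEEEproof}

\subsection{Completion of the proof}

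\begin{IEEEproof}[Proof of Theorem \ref{upper}]
Take the blocks $B$, $B'$ and $C_i$, $i\in I$, of Lemma \ref{start}, with their lists. These blocks are distinct. We construct a cluster with surplus at least $\ell$, contrary to Lemma \ref{surplus}.

\textit{Centres.} A point $z$ is \textit{good} for one of these blocks if $T\cup\{z\}$ is an owned $K$-set for at least half of the members $T$ of its list. For each block, all but $3\theta v$ points are good.

In Case 1, all but $12\theta v\le v/2$ points are good for $B$, for $B'$ and for at least $m$ of the $C_i$. So we can choose $m-2$ of the $C_i$ such that $\Omega(v)$ points are good for all of them and for $B$ and $B'$. In Case 2, choose any $m-2$ of the $C_i$. Then there are at least $(1-3m\theta)v\ge3v/5$ such points.

The centres are $B_1=B$, $B_2=B'$ and the chosen blocks $C_i$, which we rename $B_3,\dots,B_m$. Let $U$ be the set of points in at least two centres. It contains the union $U_0$ of $T_1$ and the $m-2$ chosen sets $T_i\cup\{a_i'\}$. Since $|U_0|=k(m-1)+m-2$, the set $U_0$ contributes $m-2$ to the surplus.

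The kernel $Z_B$ misses $U_0$ and has at least $\ell-2s$ points. We may assume that
\[
|U\setminus(U_0\cup Z_B)|<2s .
\]
Indeed, otherwise take $2s$ such points and a $k$-set $T\subseteq B^\circ$ that avoids them and $U_0$. By (K1), $B$ has a leaf through $T\cup Z_B$, and this one leaf already gives surplus at least $\ell$.

A list member is \textit{clean} if it misses $U\cup Z_B$. All clean members of all the lists are pairwise disjoint. The list of $B$ has at most $m+2s$ members that are not clean. For any other centre $C$, (K4) gives $|C^\circ\cap B|\le k+s$, and $k$ of these points avoid the list of $C$ by construction. Fewer than $m+2s$ points of $U\cup Z_B$ lie outside $B$. Hence each list has at most $4m$ members that are not clean.

\textit{Bonus leaves.} We prepare one or two possible leaves of $B$. The first, given by (K1), contains $Z_B$ and a clean list member, which we reserve for it. If $r_B<2s$, put $H=Z_B$. If $r_B=2s$, then (O2) gives a shared $K$-set $S^*\subseteq B^\circ$ that misses the front of the frame. In this case we take a second leaf through $S^*$ and put $H=Z_B\cup S^*$.

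The set $H$ misses $U_0$ and all clean members. So using these \textit{bonus leaves} contributes at least
\[
b=\ell-2s+1
\]
to the surplus. Define the bonus leaves of $B'$ and the set $H'$ in the same way. By Lemma \ref{start}(a), both $H'$ and $X=(B\cap B')\setminus T_1$ miss $U_0$. They also miss all clean members, and $H\cap H'\subseteq X$.

\textit{Attached leaves.} Let $G$ be the set of points that are good for all centres and lie in no centre or bonus leaf. Then $|G|=\Omega(v)$, and $|G|\ge v/2$ in Case 2.

To \textit{attach} a point $z\in G$ to $B_i$, choose an unused clean member $T$ of its list such that $T\cup\{z\}$ has an owner, and make the owner a leaf of $B_i$. This leaf contains $z$, so it is neither a centre nor a bonus leaf. If $i\in\{1,2\}$, we also require that $T$ lies in no leaf attached earlier to $B_{3-i}$. By (K5), this excludes at most $2s$ members. So there are always at least $n/2-4m-3s\ge n/4$ admissible choices of $T$.

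No attached leaf belongs to both $\cY_1$ and $\cY_2$, and $\cY_3$ will contain only attached leaves. Hence $\bigcap_i\cY_i=\emptyset$. Each attached leaf captures the $k$ points of its own list member. Moreover, a set $R\subseteq G$ that is covered by the leaves of every centre contributes $|R|$ to the surplus.

\textit{Case 1.} Here $B$ has a single bonus leaf, and $|Z_B|\ge\ell-2s+3$. Use this leaf, and attach the same $s-1$ points of $G$ to every centre. The surplus is at least
\[
(m-2)+(\ell-2s+3)+(s-1)\ge\ell .
\]

\textit{Case 2.} We first find leaves that contain several points of $G$. For a list member $T$ and $z\in G$, put $f_T(z)=1/|Y\cap G|$ if $T\cup\{z\}$ has an owner $Y$, and $f_T(z)=0$ otherwise. By (O3), at most $4v/\ell$ blocks own a set containing $T$. Hence $\sum_{z\in G}f_T(z)\le4v/\ell$. There is therefore a point $z_0\in G$ with $\sum_Tf_T(z_0)\le8mn/\ell$, where the sum runs over the members of all $m$ lists.

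Attach $z_0$ to each centre in turn, using the admissible member with the least value of $f_T(z_0)$. The resulting leaves $Y_1,\dots,Y_m$ satisfy
\[
\sum_{i=1}^m\frac1{|Y_i\cap G|}\le\frac4n\cdot\frac{8mn}{\ell}<\frac13 .
\]
So the $j$th smallest of the sets $Y_i\cap G$ has more than $3j$ points. We can thus greedily choose pairwise disjoint $2$-sets $R_i\subseteq(Y_i\cap G)\setminus\{z_0\}$ for $1\le i\le m$.

Suppose first that $|X|<b$. Use the bonus leaves of both $B$ and $B'$. Together they contribute at least $2b-|X|\ge b+1$. Choose an $s$-set $R\subseteq G$ containing $\{z_0\}\cup R_1\cup R_2$, and attach the points of $R\setminus Y_i$ to $B_i$ for each $i$. Then $B_1$ and $B_2$ have at most $2+1+(s-3)=s$ leaves each, and the other centres have at most $s$. The surplus is at least
\[
(m-2)+(b+1)+s=\ell+m-s\ge\ell .
\]

Suppose now that $|X|\ge b$. The points of $X$ are captured by the centres, and we use no bonus leaves. If $t$ is even, then $m=s+1$, and we let $R\subseteq G$ be any $s$-set containing $z_0$. If $t$ is odd, then $m=s$, and we let $R$ consist of $z_0$ and one point of each $R_i$. In both cases $|R|=2s+1-m$, and $|R\setminus Y_i|\le s-1$ for all $i$. Attach the points of $R\setminus Y_i$ to $B_i$ for each $i$. Every centre has at most $s$ leaves, and the surplus is at least
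\[
(m-2)+b+(2s+1-m)=\ell .
\]

Every case contradicts Lemma \ref{surplus}, so \eqref{toomany} is impossible.
\end{IEEEproof}

\section{Conclusion}\label{sec-concl}

We have determined $I_t(w,v)$ asymptotically for all large odd $t$ and all $w=k\ell+r$ with $k\ge2$ and $t<r\le\ell$. In this range the limit does not depend on $r$, and it is attained by an approximate Steiner system of large girth with $r-t-1$ common points added to all blocks.

We have not proved an exact formula in the remaining cases. When $t$ is even or $k=1$, our constants differ by a factor of up to $1+16/t^2$. For $t<t_0$ only the lower bound is proved, and we have not tried to optimize $t_0$. Our results do not determine the exponent when $k\ell<w<w_0$. We expect that the construction is optimal without the restrictions on $k$ and on the parity of $t$.

\begin{conjecture}
For all sufficiently large $t$, all $k\ge1$ and all $w$ with $w_0\le w\le(k+1)\ell$,
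\[
I_t(w,v)=(1+o(1))\binom{v}{k+1}\Big/\binom{w_0}{k+1}.
\]
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{Barg} A. Barg, G. Cohen, S. Encheva, G. Kabatiansky, and G. Z\'emor, ``A hypergraph approach to the identifying parent property: The case of multiple parents,'' \textit{SIAM J. Discrete Math.}, vol. 14, pp. 423--431, 2001.

\bibitem{Collins} M. J. Collins, ``Upper bounds for parent-identifying set systems,'' \textit{Des. Codes Cryptogr.}, vol. 51, pp. 167--173, 2009.

\bibitem{DP} M. Delcourt and L. Postle, ``Finding an almost perfect matching in a hypergraph avoiding forbidden submatchings,'' arXiv:2204.08981, 2022.

\bibitem{Frankl} P. Frankl, ``Improved bounds for Erd\H{o}s' matching conjecture,'' \textit{J. Combin. Theory Ser. A}, vol. 120, pp. 1068--1072, 2013.

\bibitem{FF} P. Frankl and Z. F\"uredi, ``Colored packing of sets,'' \textit{Ann. Discrete Math.}, vol. 34, 1987.

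\bibitem{Furedi} Z. F\"uredi, ``On finite set-systems whose every intersection is a kernel of a star,'' \textit{Discrete Math.}, vol. 47, pp. 129--132, 1983.

\bibitem{GJKKL} S. Glock, F. Joos, J. Kim, M. K\"uhn, and L. Lichev, ``Conflict-free hypergraph matchings,'' arXiv:2205.05564, 2022.

\bibitem{GCKM} Y. Gu, M. Cheng, G. Kabatiansky, and Y. Miao, ``Probabilistic existence results for parent-identifying schemes,'' arXiv:1906.01031, 2019.

\bibitem{GM} Y. Gu and Y. Miao, ``Bounds on traceability schemes,'' arXiv:1609.08336, 2016.

\bibitem{GS} Y. Gu and S. Satake, ``On $2$-parent-identifying set systems of block size $4$,'' arXiv:1908.03523, 2019.

\bibitem{LMS} M. Liu, Z. Ma, and C. Shangguan, ``Near optimal constructions of frameproof codes,'' arXiv:2402.07711, 2024.

\bibitem{LSZ} M. Liu, C. Shangguan, and C. Zhang, ``Sharp asymptotic bounds for uniform union-free hypergraphs,'' arXiv:2605.11949, 2026.

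\bibitem{ST} C. Shangguan and I. Tamo, ``Sparse hypergraphs with applications to coding theory,'' arXiv:1902.05903, 2019.

\end{thebibliography}
\end{document}
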